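\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}[subsection]{Definition}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\cone}{cone}
\newcommand{\Pos}[1]{{}_{#1}\Phi^{+}}
\newcommand{\Sim}[1]{{}_{#1}\Pi}

\begin{document}

\title[Oriented matroid root systems]{Oriented matroid root systems for groupoids without finiteness or completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dyer and Wang proved that the roots of a finite, complete, principal rootoid form a simplicial oriented matroid. We determine the ranks in which an oriented matroid remains when finiteness and completeness are dropped: it always exists in rank at most three, and it can fail to exist in every higher rank. The failure is caused by holonomy around rank two residues. In extra-large type we show that this is the only obstruction, in all ranks. These results answer a question of Dyer and Gimenez. A finite example also disproves the conjecture of Bandelt, Chepoi and Knauer that every complex of oriented matroids is a fiber of an oriented matroid.
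\end{abstract}

\maketitle

\section{Introduction}

Much of the combinatorics of a Coxeter group depends only on the signs in the linear relations among its roots, that is, on an oriented matroid. Dyer's rootoids \cite{Dy} keep the weak order and discard the vector space. In the concrete form used in \cite{DW}, a principal rootoid is a groupoid acting on signed sets of roots, in such a way that the length of a morphism is its number of inversions and the weak orders are meet semilattices with an orthogonality property. Its rank is the largest number of simple morphisms at an object. Coxeter groups, Weyl groupoids and Brink--Howlett groupoids all give examples. One would like to know how much of the discarded linear structure these axioms restore.

The main theorem of Dyer and Wang \cite[Theorem 4.7]{DW} settles this for finite, connected, simply connected principal rootoids whose weak orders are lattices. The roots then form a simplicial oriented matroid, with the positive systems as its topes. Chepoi, Genevois and Knauer \cite{CGK} proved a graph theoretic form of this statement. They also showed that the bipartite mediangle graphs of \cite{Ge}, which include the graphs considered here, are tope graphs of finitary complexes of oriented matroids (COMs) with simplicial cells. This gives an oriented matroid on each finite cell, but none on the set of all roots. Dyer and Gimenez \cite{DG} constructed linear root systems for Brink--Howlett groupoids, and recorded as open the question of whether, or under what conditions, infinite principal rootoids have oriented matroid root systems. For uniqueness in the case of rank three Coxeter groups, see \cite{BT}.

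We treat this question for two notions of oriented matroid structure. In both, the positive systems are hemispaces. For a \emph{root system} we ask, as in \cite{DW}, that each positive system be the closure of its simple roots. For a \emph{compatible} oriented matroid we ask only that the roots of each finite rank two residue have rank two. The second notion is weaker, and it also covers root systems with additional imaginary roots. The two agree when the rootoid is \emph{$2$-complete}, meaning that any two simple morphisms at an object have a join. The finite $2$-complete rootoids are exactly those of the Dyer--Wang theorem.

Our main result, Theorem \ref{main}, has three parts. First, every principal rootoid of rank at most three, finite or not, has a compatible oriented matroid. Second, the bound three is best possible. In each higher rank there are infinite $2$-complete rootoids with no compatible oriented matroid; in rank four, the group $\langle p,q\mid pqp^2=q^2\rangle$ provides one. The obstruction is that a simple morphism, carried once around a rank two residue, may come back as a different simple morphism. Third, in any finite rank, for $2$-complete rootoids whose rank two residues all have at least eight objects, an oriented matroid exists if and only if this holonomy is trivial. In that case there is even a root system in a real vector space.

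The rank three case uses the Dyer--Wang theorem, a surface built from the rootoid, and the Folkman--Lawrence representation theorem. The linear root systems are built outwards from a base object. The counterexamples are nonpositively curved polygonal complexes. Transport and holonomy in such complexes are familiar from geometric group theory (see \cite{BB}, \cite{Ha}), and our contribution here is their connection with matroid rank.

As a corollary we obtain a COM on $15$ elements whose tope graph is not a convex subgraph of the tope graph of any oriented matroid. This disproves \cite[Conjecture 1]{BCK}. We do not decide whether trivial holonomy suffices in rank at least four when residues with four or six objects are present. This and related problems are listed at the end.

\section{Preliminaries}

\subsection{Oriented matroids}
We use possibly infinite oriented matroids $(E,*,\cx)$, given by a finitary closure operator as in \cite[2.3]{DW}; see \cite{OM} for the finite theory. They are assumed to have no loops, and we write $-\alpha$ for $\alpha^*$. A hemispace is then a closed set containing exactly one of $\pm\alpha$ for each $\alpha$. The negative of a hemispace is a hemispace, and the hemispaces of a restriction to $F=-F$ are the intersections of $F$ with the hemispaces of $E$ \cite[Proposition 2.11]{DW}. Rank and independence refer to the underlying matroid. The circuits are the minimal sets contained in no hemispace \cite[2.4]{DW}. Hence
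\begin{equation}\label{indep}
\text{$\alpha_1,\dots,\alpha_k$ are independent $\iff$ every $\{\pm\alpha_1,\dots,\pm\alpha_k\}$ is in a hemispace,}
\end{equation}
where the right side ranges over the $2^k$ choices of signs.

The \emph{tope graph} of a finite oriented matroid joins two hemispaces when they differ by reversing one parallel class. It is an isometric subgraph of a hypercube. In such a graph, the interval $[x,y]$ is the union of the geodesics from $x$ to $y$, and a subgraph $A$ is \emph{convex} if it contains the intervals between its vertices. It is \emph{antipodal} if for every $x\in A$ there is $y$ with $A=[x,y]$. A convex subgraph $A$ is \emph{gated} if every vertex of the graph agrees with some vertex of $A$ in all coordinates which vary on $A$. By \cite[Theorem 1.1]{KM}, a finite isometric subgraph of a hypercube is the tope graph of a COM if and only if all its antipodal subgraphs are gated. Oriented matroids are COMs.

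\begin{lemma}\label{cycle}
The elements which change sign along a convex cycle in the tope graph of a finite oriented matroid form a set of rank two.
\end{lemma}
\begin{proof}
The cycle is antipodal, hence gated. So any three of the parallel classes which change sign along it show only the six sign patterns seen on the cycle. Apply \eqref{indep}.
\end{proof}

\subsection{Signed groupoid sets}\label{sgs}
Throughout, $R=(G,\Phi,\Phi^+)$ is a connected, simply connected, real, principal signed groupoid set in the sense of \cite{DW}. We recall what this amounts to. The roots at all objects are identified with one set $\Phi$, and each object $a$ has a positive system $\Pos a$ containing one root from each pair $\{\alpha,-\alpha\}$. We call these pairs \emph{walls}. Let $W(a,b)$ be the set of walls on which $\Pos a$ and $\Pos b$ differ; these walls \emph{separate} $a$ from $b$.

Let $\Gamma$ be the graph on the objects in which $a$ and $b$ are adjacent when $|W(a,b)|=1$. Thus each edge has a wall. That $R$ is principal means that $\Gamma$ is connected, with distance $d(a,b)=|W(a,b)|$. That $R$ is real means that every wall is the wall of an edge. The set $\Sim a$ of \emph{simple roots} consists of the roots in $\Pos a$ whose walls are those of the edges at $a$. The \emph{rank} of $R$ is $\sup_a|\Sim a|$, and it is always assumed finite.

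The weak order at $a$ is given by $b\le_a c$ if $W(a,b)\subseteq W(a,c)$, that is, if $b\in[a,c]$. Write $b\perp_a c$ if $W(a,b)\cap W(a,c)=\emptyset$. One calls $R$ \emph{rootoidal} if each weak order is a complete meet semilattice with the join orthogonality property (JOP): if all members of a family are orthogonal to $c$, then so is their join, when it exists. In that case we call $R$ a \emph{principal rootoid}. It is \emph{complete} if the weak orders are complete lattices.

\subsection{Polygons}\label{poly}
A \emph{polygon} is a cycle $Z$ in $\Gamma$ of length $2m$, where $m=m(Z)\ge2$, with the following two properties. Its edges have walls $\alpha_1,\dots,\alpha_m,\alpha_1,\dots,\alpha_m$ in order, with the $\alpha_i$ distinct. Every vertex $y$ of $\Gamma$ agrees on $W(Z):=\{\alpha_1,\dots,\alpha_m\}$ with some vertex of $Z$, called the \emph{gate} of $y$. The roots in these walls are the \emph{roots of $Z$}.

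Let $x$ and $\bar x$ be opposite vertices of $Z$. The gate of $y$ is $x$ if neither of the two walls of $Z$ at $x$ separates $x$ from $y$, and it is $\bar x$ if both do. Hence $\bar x$ is the join at $x$ of the two neighbors of $x$ in $Z$, and $Z=[x,\bar x]$. In particular, distinct polygons have no common path of length two, and an edge at $x$ with wall in $W(Z)$ belongs to $Z$.

The next result is a variant of Dyer's semilocal criterion \cite{Dy}. Condition (P) is the cycle condition of \cite{Ge}, with gated cycles. We include a proof.

\begin{proposition}\label{crit}
$R$ is rootoidal if and only if the following holds.

\textup{(P)} If the walls of two edges at a vertex $a$ both separate $a$ from some vertex $b$, then the two edges lie in a polygon.
\end{proposition}
\begin{proof}
Suppose $R$ is rootoidal. Say that a path $x',x,x''$, with walls $\alpha,\beta$ in this order, \emph{spans} a set $F$ of walls if $x'$ and $x''$ have a join $t$ at $x$ and $W(x,t)=F$. By the definition of a join and the JOP, for every vertex $y$,
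\begin{equation}\label{J}
\alpha,\beta\in W(x,y)\Rightarrow F\subseteq W(x,y),\qquad
\alpha,\beta\notin W(x,y)\Rightarrow F\cap W(x,y)=\emptyset .
\end{equation}
So a geodesic from $x$ to $t$ which begins with one of $\alpha,\beta$ ends with the other. In particular, there are vertices separated from $x$ by exactly $F\setminus\{\alpha\}$ and by exactly $F\setminus\{\beta\}$.

We claim that if $x''y$ is an edge with wall $\gamma\in F\setminus\{\beta\}$, then $x,x'',y$ also spans $F$. By the last remark, some vertex is separated from $x''$ by exactly $F$. So $x,x'',y$ spans a set $F'\subseteq F$. The corresponding join is separated from $x$ by $F'\setminus\{\beta\}$, which contains $\gamma$, so $\alpha\in F'$ by \eqref{J}. The same remark, applied to the new path, gives a vertex separated from $x''$ by $F'\setminus\{\beta\}$, hence from $x$ by $F'$. Now \eqref{J} gives $F\subseteq F'$, proving the claim.

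In the situation of (P), let $x_{-1},x_1$ be the other ends of the two edges, $t$ their join at $a$, and $F=W(a,t)$. Choose a geodesic $a=x_0,x_1,\dots,x_m=t$, with walls $\alpha_1,\dots,\alpha_m$. Then $\alpha_m$ is the wall of $ax_{-1}$. By the claim, $x_{i-1},x_i,x_{i+1}$ spans $F$ for $0\le i<m$; call its join $t_i$. Then $t_0=t$ and $t_{m-1}=x_{-1}$, and $x_0,\dots,x_{m-1},t_0,\dots,t_{m-1}$ is a cycle with the required sequence of walls. Let $y$ be any vertex. If $W(a,y)\cap F$ is $\emptyset$ or $F$, then $a$ or $t$ is a gate of $y$. Otherwise, for some $i$, exactly one of $\alpha_i,\alpha_{i+1}$ is in $W(a,y)$. Then both or neither are in $W(x_i,y)$, and $t_i$ or $x_i$ is a gate by \eqref{J}.

Conversely, assume (P). Call a join at $a$ \emph{good} if it is orthogonal to everything which is orthogonal to both its terms. We show by induction on $d(a,w)$ that any $u,v\le_a w$ have a good join. We may assume $u,v\ne a$. Suppose first that a neighbor $r$ of $a$ lies below both. Then $u,v\le_r w$, and their good join at $r$ is a good join at $a$, because $W(a,y)$ and $W(r,y)$ differ only in the wall of $ar$. In general, choose distinct neighbors $r\le_a u$ and $s\le_a v$ of $a$. By (P) and \ref{poly} they have a good join $t\le_a w$. The first case gives good joins $u'=u\vee t$, $v'=v\vee t$ and $u'\vee v'$, and the last is a good join of $u$ and $v$. Intervals are finite, so every bounded set has a join and the JOP holds. The meet of a nonempty set is the join of its lower bounds.
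\end{proof}

\begin{lemma}\label{basic}
Let $R$ be a principal rootoid.

\textup{(a)} The complex obtained by filling the polygons of $\Gamma$ is simply connected.

\textup{(b)} Two edges with the same wall are linked by a sequence of edges in which consecutive terms are opposite in a polygon.

\textup{(c)} If two distinct polygons have two common walls, then some vertex has three edges whose walls all separate it from one other vertex.
\end{lemma}
\begin{proof}
(a) Fix a vertex $o$. On a closed path, take a vertex $x$ farthest from $o$. Either the path backtracks at $x$, or by (P) its two edges at $x$ lie in a polygon whose other vertices are all nearer to $o$. Cancel the two edges, or replace them by the rest of that polygon. Repeating this contracts the path.

(b) Let $xy$ and $x'y'$ have the same wall, with $x\ne x'$ on the same side of it. By (P) with $b=y'$, the edge $xy$ and the first edge of a geodesic from $x$ to $x'$ lie in a polygon contained in $[x,y']$. Its edge opposite to $xy$ is nearer to $x'y'$. Use induction.

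(c) Call the polygons $Z$ and $Z'$. The gates in $Z$ of the successive vertices of $Z'$ trace a closed walk with walls $\delta_1,\dots,\delta_k,\delta_1,\dots,\delta_k$, where the $\delta_i$ are the common walls. As $k\ge2$, this walk does not backtrack, so it covers $Z$. By symmetry $W(Z)=W(Z')$. Take $y\in Z'\setminus Z$, with gate $g$ in $Z$. The vertex of $Z'$ opposite to $y$ is separated from $g$ by $W(Z)$ and by the first wall of a geodesic from $g$ to $y$.
\end{proof}

We call a principal rootoid \emph{$2$-complete} if any two edges at a vertex lie in a polygon. Equivalently, any two simple morphisms with the same codomain have a join.

\begin{lemma}\label{gen}
Let $R$ be $2$-complete.

\textup{(a)} Let $\Sim a\subseteq C\subseteq\Phi$. Suppose that whenever $C$ contains the two roots of a polygon $Z$ which are simple at a vertex $z\in Z$, it contains all roots of $Z$ which are positive at $z$. Then $\Pos a\subseteq C$.

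\textup{(b)} If $R$ is finite, then it is complete.
\end{lemma}
\begin{proof}
(a) Let $\beta\in\Pos a$. Choose $x$ with $\beta\in\Sim x$, and use induction on $d(a,x)$. If $x\neq a$, let $Z$ be the polygon through the edge of $\beta$ at $x$ and an edge leading from $x$ towards $a$. The gate $z$ of $a$ in $Z$ is nearer to $a$ than $x$ is. The two roots of $Z$ simple at $z$ lie in $\Pos a$, hence in $C$. Since $\beta$ is positive at $z$, it lies in $C$.

(b) Given $o$, take $a$ farthest from $o$. Then (a) applies to $C=-\Pos o$. So $a$ is a maximum of the weak order at $o$, which is therefore a lattice.
\end{proof}

\begin{definition}\label{def}
Consider an oriented matroid on $\Phi$ in which every $\Pos a$ is a hemispace. It is \emph{compatible} with $R$ if the roots of each polygon have rank two. It is an \emph{oriented matroid root system} if $\cx(\Sim a)=\Pos a$ for all $a$. A \emph{realization} of $R$ in a real vector space $V$ is an injection $\phi\colon\Phi\to V\setminus\{0\}$ with $\phi(-\alpha)=-\phi(\alpha)$ and $\cone(\phi(\Sim a))\cap\phi(\Phi)=\phi(\Pos a)$ for all $a$.
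\end{definition}

A realization, or more generally an embedding in the sense of \cite[Definition 4.11]{DW}, induces an oriented matroid root system. The theorem of Dyer and Wang \cite[Theorem 4.7 and Lemma 4.9]{DW} shows that a finite, complete $R$ has an oriented matroid root system, of the same rank as $R$. Without $2$-completeness this is too much to ask: the path with three vertices has none. One may then adjoin a set $I$ of imaginary positive roots, as is done in \cite{DG}. Part (a) below shows that compatibility is necessary for any such structure.

\begin{lemma}\label{compare}
Let $R$ be a principal rootoid.

\textup{(a)} Let $M$ be an oriented matroid on $E\supseteq\Phi$ and let $I\subseteq E$. Suppose that, for every $a$, the set $\Pos a\cup I$ lies in a hemispace and $\Pos a\subseteq\cx(\Sim a\cup I)$. Then the restriction of $M$ to $\Phi$ is compatible with $R$. In particular, oriented matroid root systems are compatible.

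\textup{(b)} If $R$ is $2$-complete, every compatible oriented matroid is a root system.
\end{lemma}
\begin{proof}
(a) Let $Z$ be a polygon. Choose a finite $I_0\subseteq I$ such that, for each $x\in Z$, the roots of $Z$ positive at $x$ lie in $\cx(\Sim x\cup I_0)$. Restrict $M$ to the finite set consisting of $\pm I_0$, the roots of $Z$, and the sets $\pm\Sim x$ for $x\in Z$. The vertices $x\in Z$ give hemispaces $T_x$ of the restriction, which form an isometric cycle in its tope graph.

A geodesic between two vertices of this cycle reverses only roots of $Z$, one at a time. Suppose one of its steps starts at $T_x$ and reverses $\alpha\in T_x$. Then $\alpha\in\Sim x$, since otherwise the new hemispace would contain $\Sim x\cup I_0$ and hence $\alpha$. So the step follows an edge of $Z$. Thus the cycle is convex, and Lemma \ref{cycle} applies.

(b) Let $\gamma,\delta$ be the roots of a polygon $Z$ which are simple at $z\in Z$, and let $\beta$ be another root of $Z$ positive at $z$. The vertices of $Z$ give every sign pattern on $\gamma,\delta,\beta$ except $\pm(+,+,-)$. These roots are dependent, so $\{\gamma,\delta,-\beta\}$ is a circuit and $\beta\in\cx(\{\gamma,\delta\})$. Apply Lemma \ref{gen}(a) with $C=\cx(\Sim a)$.
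\end{proof}

\section{Holonomy of signed groupoid sets}

In this section we describe the obstruction and construct rootoids which exhibit it.

\subsection{}
Let $R$ be a principal rootoid. If an edge $e=xy$ and another edge $f$ at $x$ lie in a polygon, the \emph{transport} of $f$ along $e$ is the other edge of that polygon at $y$. Let $Z$ be a polygon, and let $f$ be an edge at $x\in Z$ which is not in $Z$. Transporting $f$ once around $Z$, if this is possible at each step, gives an edge $f'$ at $x$ which is again not in $Z$. When $R$ is $2$-complete, transport is always possible. We then say that $R$ has \emph{trivial holonomy} if $f'=f$ for all $Z$ and $f$.

\begin{proposition}\label{obstruct}
In this notation, suppose that $f'\ne f$, and that $f$ lies in a polygon with each of the two edges of $Z$ at $x$. Then no oriented matroid is compatible with $R$.
\end{proposition}
\begin{proof}
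Suppose there is one. Let $\sigma,\tau\in\Sim x$ be the roots of the two edges of $Z$ at $x$, and let $\alpha,\alpha'\in\Sim x$ be the roots of $f,f'$. By \eqref{indep}, the roots of two consecutive edges of a polygon are independent, so they span all roots of that polygon. Hence the flat spanned by $\sigma,\tau,\alpha$ contains the roots of $Z$. Step by step, it also contains the roots of the successive transports of $f$. So $\sigma,\tau,\alpha,\alpha'$ are dependent.

Now consider the signs of these four roots in hemispaces. At $x$ all are positive. At four neighbors of $x$, exactly one is negative. At the vertices opposite to $x$ in the three given polygons, the negative ones are exactly $\{\sigma,\tau\}$, $\{\sigma,\alpha\}$ and $\{\tau,\alpha\}$. These eight patterns and their negatives are all sixteen patterns. This contradicts \eqref{indep}.
\end{proof}

The wall structure in the next result is known; see \cite{HP}, \cite[Section 11]{BCK} and \cite{Ge}. We give a proof in the form needed here.

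\begin{proposition}\label{cat}
Let $X$ be a locally finite, simply connected complex of regular Euclidean polygons of side one, each with an even and bounded number of sides, at least six. Suppose that no vertex link has loops or multiple edges. Then the $1$-skeleton of $X$ is the graph $\Gamma$ of a principal rootoid, whose polygons are the boundaries of the faces.
\end{proposition}
\begin{proof}
Edges of links have length at least $2\pi/3$, so $X$ is CAT(0) by the link condition \cite[Chapter II.5]{BH}. A \emph{midline} of a face joins the midpoints of two opposite edges. Take a class of edges of $X$ under the equivalence relation generated by being opposite in a face, and glue the corresponding midlines at their ends to form a graph $H$. Thickening each midline to a narrow rectangle gives an interval bundle $N$ over $H$ and a local isometry $N\to X$. By \cite[Proposition II.4.14]{BH}, $N$ is simply connected and embeds isometrically.

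Thus $H$ is a convex tree with a product neighborhood. As $X$ is simply connected, $H$ divides it into two sides. A geodesic not contained in $H$ meets it at most once, and changes side there unless the point is one of its ends. Let $\Phi$ be the set of sides of all these trees, and let $\Pos a$ consist of the sides containing the vertex $a$.

The trees cut $X$ into pieces, each containing one vertex. Follow the geodesic of $X$ between two vertices $a$ and $b$. On leaving a piece, it either crosses one tree into the piece of an adjacent vertex, or passes through the center of a face into the piece of the opposite vertex. Replace these passages by an edge and by half the boundary of the face, respectively. This gives an edge path crossing each tree at most once. Hence $d(a,b)=|W(a,b)|$, and we have a real, principal signed groupoid set with the stated graph.

The geodesic from the center of a face to a vertex $y$ starts in the piece of some vertex $z$ of the face, and never returns to the trees through the center. So $z$ is a gate of $y$, and face boundaries are polygons.

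Finally, let $e,e'$ be edges at $a$ whose trees $H,H'$ both separate $a$ from $b$. Each side of $H$ meets each side of $H'$, so the trees meet, necessarily at the center $c$ of a face. Consider the geodesic quadrilateral through $a$, the midpoint of $e$, $c$, and the midpoint of $e'$. It has right angles at the midpoints and a positive angle at $c$. Its angle sum is at most $2\pi$, so its angle at $a$ is less than $\pi$. Therefore $e$ and $e'$ are adjacent in the link of $a$, and they lie in a face. This proves (P), and shows that there are no other polygons.
\end{proof}

\begin{example}\label{finite}
Start with a hexagon $Z$ with vertices $z_i$ and edges $e_i=z_iz_{i+1}$, indexed modulo $6$. For each $j$ modulo $12$, attach a new edge $f_j$ at $z_j$. Then attach a hexagon along each path $f_j,e_j,f_{j+1}$, using three further new edges. The resulting complex retracts onto the filled hexagon $Z$. The link of $z_j$ is $K_4$ minus an edge, and the other links are paths.

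By Proposition \ref{cat} we obtain a principal rootoid of rank four, with $42$ objects and $15$ walls. Transport around $Z$ takes $f_0$ to $f_6$, and $f_0$ lies in a hexagon with each of $e_0$ and $e_5$. So Proposition \ref{obstruct} applies.
\end{example}

\begin{example}\label{group}
Consider the group $\langle p,q\mid pqpp\bar q\bar q\rangle$, where bars denote inverses. It was studied for other reasons in \cite{BC}. Its Cayley complex consists of hexagons, and the edges at each vertex are labeled $p,\bar p,q,\bar q$. Consecutive letters $uv$ of the cyclic relator give an edge $\{\bar u,v\}$ of the link. These edges are
\[
\{\bar p,q\},\quad\{\bar q,p\},\quad\{\bar p,p\},\quad\{\bar p,\bar q\},\quad\{q,\bar q\},\quad\{q,p\},
\]
so every link is $K_4$. By Proposition \ref{cat}, the Cayley graph is the graph of an infinite $2$-complete principal rootoid of rank four.

A subword $usv$ of the cyclic relator or of its inverse shows that transport along $s$ takes $\bar u$ to $v$. Thus transport is given by
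\[
\begin{array}{llll}
\text{along } p: & q\mapsto q, & \bar q\mapsto p, & \bar p\mapsto\bar q,\\
\text{along } q: & \bar p\mapsto p, & p\mapsto q, & \bar q\mapsto\bar p,\\
\text{along } \bar q: & p\mapsto\bar p, & q\mapsto p, & \bar p\mapsto\bar q.
\end{array}
\]
Around the hexagon $pqpp\bar q\bar q$, the edge $\bar p$ becomes in turn $\bar q,\ \bar p,\ \bar q,\ p,\ \bar p,\ \bar q$. It returns as $\bar q$, so Proposition \ref{obstruct} applies.
\end{example}

\begin{example}\label{colored}
Take a finite connected $n$-regular graph with a proper coloring of its edges by $n$ colors, such that every two-colored cycle has length at least eight. Fill these cycles and pass to the universal cover. By Proposition \ref{cat} this gives a $2$-complete principal rootoid of rank $n$ with all $m(Z)\ge4$. Transport preserves colors, so the holonomy is trivial. Unlike in a Coxeter group, $m(Z)$ need not be determined by the two colors of $Z$.
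\end{example}

\section{Construction of oriented matroids}

We now give the two existence results.

\begin{proposition}\label{three}
A principal rootoid of rank at most three has a compatible oriented matroid of rank at most three.
\end{proposition}
\begin{proof}
We first assume that $R$ is finite, and distinguish two cases.

\emph{Case 1: some vertex $x$ has three edges whose walls all separate it from a vertex $b$.}
Let $xy$ be one of them, with wall $\alpha$. By (P), it lies in polygons $Z_1,Z_2\subseteq[x,b]$ with the other two edges. Let $p_i\in Z_i$ be the vertex with $W(x,p_i)=W(Z_i)\setminus\{\alpha\}$. The join $j$ of $p_1$ and $p_2$ at $x$ exists, and $\alpha\notin W(x,j)$ by the JOP. So $W(y,j)$ contains $W(Z_1)\cup W(Z_2)$, which includes the walls of three edges at $y$. Thus $y$ has the same property as $x$, and by connectedness so has every vertex. Hence $R$ is $2$-complete, and it is complete by Lemma \ref{gen}(b). The Dyer--Wang theorem and Lemma \ref{compare}(a) finish this case.

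\emph{Case 2: there is no such vertex.}
By Lemma \ref{basic}(c), no two polygons have two common walls. We build a surface. Take a disc for each vertex and attach a band for each edge. A disc meets at most three bands, so any two of them are adjacent along its boundary. For each polygon through the vertex, choose a boundary arc between its two bands; different polygons receive different arcs. Two polygons through one edge continue differently at both ends of that edge. So we may twist its band, if necessary, so that the two arcs chosen for a polygon through the edge are joined by a side of the band. Each polygon now follows a boundary circle, which we cap with a disc. The resulting compact surface $\Sigma$ is simply connected by Lemma \ref{basic}(a), so it is a disc or a sphere.

For each wall, draw a segment across every band with that wall, and continue these segments by diameters of the caps. By Lemma \ref{basic}(b) this gives one simple curve, which is closed or has both ends on $\partial\Sigma$. The regions cut out by the curves correspond to the objects, and the two sides of a curve correspond to its two roots. Two curves meet at most once, and they cross if they meet. A closed curve would separate $\Sigma$, so a curve crossing it in a cap would have to cross it again. Hence all the curves are arcs, with distinct ends, and $\Sigma$ is a disc.

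Identify $\Sigma$ with a round disc in the projective plane. Extend each arc by the part outside $\Sigma$ of the straight line through its ends. Two arcs cross exactly when their ends alternate on $\partial\Sigma$, that is, when the two straight lines meet inside $\Sigma$. So any two extended curves cross exactly once, and we have an arrangement of pseudolines. By \cite{FL} (see \cite[Chapter 6]{OM}), its lift to the sphere defines an oriented matroid of rank at most three, whose hemispaces are given by the regions. Label the sides of the lifted curves by roots, using one lift of $\Sigma$. Then every $\Pos a$ is a hemispace. The pseudolines of a polygon are concurrent, so its roots have rank two.

Now let $R$ be infinite, and fix a vertex $o$. Let $F_k$ be the union of the sets $W(o,x)$ with $d(o,x)\le k$, and let $\Phi_k$ be the finite set of roots in these walls. The vertices $x$ with $W(o,x)\subseteq F_k$ form a finite convex subgraph $\Gamma_k$, which inherits (P). So $\Phi_k$ has an oriented matroid $M_k$ of rank at most three compatible with $\Gamma_k$.

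A finite set carries only finitely many oriented matroids. By a diagonal argument there are oriented matroids $(\Phi_j,-,\cx_j)$, each a restriction of the next, and each a restriction of infinitely many $M_k$. Put $\cx(A)=\bigcup_j\cx_j(A\cap\Phi_j)$ for $A\subseteq\Phi$. This operator is finitary, and each instance of the oriented matroid axioms can be checked in some $\Phi_j$. Every vertex and every polygon lies in $\Gamma_k$ for all large $k$. Hence this oriented matroid is compatible with $R$, and it has rank at most three.
\end{proof}

\subsection{}
For the rest of this section, fix a base vertex $o$. A \emph{descent} at $x$ is an edge leading from $x$ towards $o$. The \emph{height} of a vertex in a polygon $Z$ is its distance from the gate of $o$ in $Z$. The vertex of height $m(Z)$ is the \emph{top} of $Z$.

\begin{lemma}\label{height}
Let $R$ be a principal rootoid with $m(Z)\ge3$ for all polygons $Z$.

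\textup{(a)} If $x$ has height at least two in $Z$, then all descents at $x$ lie in $Z$. A vertex has at most two descents, and it has two exactly when it is a top.

\textup{(b)} If $x$ has height at least two in two distinct polygons, then both heights equal two, $x$ has a single descent $xy$, and $y$ is a top.
\end{lemma}
\begin{proof}
(a) Take a counterexample to the first assertion with $d(o,x)$ minimal. Let $xy$ be a descent in $Z$. By (P), it lies in a polygon $Y$ together with a descent not in $Z$, and $x$ is the top of $Y$. Then $y$ has height $m(Y)-1\ge2$ in $Y$. It also has a descent in $Z$, which is not in $Y$ because $Y\neq Z$. This contradicts minimality. The second assertion follows from the first and (P).

(b) Both polygons contain all descents at $x$, so there is only one descent $xy$. The vertex $y$ has a descent in each polygon, and these are different. So $y$ is a top, and by (a) it has height one in both polygons.
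\end{proof}

\begin{proposition}\label{large}
Let $R$ be a $2$-complete principal rootoid of rank $n$ with trivial holonomy, and suppose that $m(Z)\ge4$ for all polygons $Z$. Then $R$ has a realization in $\mathbb R^n$.
\end{proposition}
\begin{proof}
Transport along an edge matches the other edges at its two ends, so every vertex has $n$ edges. For a polygon with $2m$ edges, write $x_0,\dots,x_m$ and $x'_0,\dots,x'_m$ for the two geodesics from the gate $x_0=x_0'$ of $o$ to the top $x_m=x_m'$. Their edges $e_i=x_{i-1}x_i$ and $e'_i=x'_{i-1}x'_i$ have \emph{position} $i$, and $e_i$ is opposite to $e'_{m+1-i}$. The \emph{level} of the polygon is $d(o,x_0)$.

We shall give each edge $e$ a nonzero vector $v(e)$, representing the root of its wall which is positive at $o$. Put $v(x,e)=-v(e)$ if $e$ is a descent at $x$, and $v(x,e)=v(e)$ if $e$ is any other edge at $x$. Call a polygon \emph{flat} if $v(e_1),\dots,v(e_m)$ are pairwise independent and lie in this order in the cone spanned by $v(e_1)$ and $v(e_m)$, and each $v(e'_{m+1-i})$ is a positive multiple of $v(e_i)$. If $e=xy$ and $f$ are the edges of a flat polygon at $x$, and $g$ is the transport of $f$ along $e$, then
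\begin{equation}\label{T}
v(y,g)\in\mathbb R_{>0}\,v(x,f)+\mathbb R_{>0}\,v(x,e).
\end{equation}
Our aim is to make all polygons flat.

Say that a polygon $Z$ \emph{controls} an edge if the edge is not in $Z$ and meets a vertex of height at least three in $Z$. By Lemma \ref{height}, that vertex is the lower end of the edge, and no other polygon controls the edge. Let $f$ be any edge with lower end $x\ne o$. The polygons in which $f$ has position at least two are those through $f$ and a descent at $x$. If $f$ is not controlled, then $x$ is not a top, so there is exactly one such polygon. If $f$ is controlled, its position in each such polygon is two, by Lemma \ref{height}(b).

Give the edges at $o$ the vectors of a basis. We proceed in stages $N=0,1,\dots$, so that the following hold after stage $N$.
\begin{enumerate}
\item The edges with vectors are those at $o$, those in polygons of level at most $N$, and those controlled by polygons of level at most $N-1$.
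\item The polygons of level at most $N$ are flat.
\item In any polygon, if $e_2$ or $e_2'$ is controlled and has a vector, that vector is a combination of $v(e_1)$ and $v(e_1')$ with positive coefficients. If both are controlled and have vectors, then $v(e_1),v(e_2),v(e'_2),v(e'_1)$ are pairwise independent and occur in this order.
\end{enumerate}
Stage $N$ has two steps, which depend on one real parameter $t$. Only finitely many polygons are involved, so it suffices to check each requirement for all large $t$.

\emph{Step 1.} Consider a polygon of level $N$. The edges at $x_0$ already have vectors, since $x_0=o$ or they lie in polygons of lower level. By \eqref{T}, applied along a geodesic from $o$, the vectors $v(x_0,e)$ form a basis. If $e_2$ is controlled, the controlling polygon has level at most $N-2$, so $e_2$ has a vector. Otherwise it has none yet, and we put
\begin{equation}\label{free}
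v(e_2)=v(e'_1)+t\,v(e_1).
\end{equation}
Treat $e'_2$ symmetrically. By (3), for large $t$ the vectors $v(e_1),v(e_2),v(e_2'),v(e_1')$ are pairwise independent and in this order. The edges of position at least three have no vectors yet, and lie in no other polygon of level at most $N$. Since $m\ge4$, we can choose their vectors so that the polygon is flat.

\emph{Step 2.} Consider a polygon $Z$ of level $N-1$, and an edge $f_0=f_0'$ at $x_0$ which is not in $Z$. Let $f_i$ and $f'_i$ be its transports to $x_i$ and $x'_i$. Trivial holonomy gives $f_m=f'_m$. As $f_0$ varies, the edges $f_i,f_i'$ with $i\ge3$ are exactly those controlled by $Z$.

The polygons through $e_1,e_2,e_1',e_2'$ have level at most $N$, so they are flat. Put $u_0=v(x_0,f_0)$, which is not in the plane spanned by the vectors of $Z$. By \eqref{T} there are positive multiples $\delta_1,\delta_2$ of $v(e_1),v(e_2)$ such that $u_0+\delta_1$ and $u_0+\delta_1+\delta_2$ are positive multiples of $v(x_1,f_1)$ and $v(x_2,f_2)$. Define $\delta_1',\delta_2'$ in the same way on the other side. Put $\delta_i=t\,v(e_i)$ for $3\le i\le m-2$, and define the remaining $\delta_i,\delta_i'$ by
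\[
\delta'_{m+1-i}=\delta_i\qquad(1\le i\le m).
\]
Since $m\ge4$, this is consistent. Each $\delta_i$ is a positive multiple of $v(e_i)$, and each $\delta_i'$ of $v(e_i')$. For $3\le i\le m$ set
\[
v(f_i)=u_0+\delta_1+\dots+\delta_i,\qquad v(f_i')=u_0+\delta'_1+\dots+\delta'_i .
\]
The two definitions of $v(f_m)$ agree. The first assertion of (3) holds because $v(f_i)$ is a positive combination of $v(f_{i-1})$ and $v(e_i)$, and similarly on the other side.

For the second assertion, let $Y$ be a polygon whose two edges of position two are controlled by $Z$ and by $\widetilde Z$. By Lemma \ref{height}(a), each of $Z,\widetilde Z$ contains one of the two edges of $Y$ of position one, and the gate of $o$ in $Y$ has height at least two in both. So $Z\ne\widetilde Z$, and Lemma \ref{height}(b) applies. In the notation for $Z$, after exchanging its sides if necessary, this gate is $x_2$, the vertex $x_1$ is a top, and $\widetilde Z$ also has level $N-1$. For a suitable $f_0$, the edges of $Y$ at $x_2$ are $e_3\in Z$ and $f_2\in\widetilde Z$, and the edge of $Y$ controlled by $Z$ is $f_3$. The vectors $v(e_3)$, $v(f_2)$ and $u_0+\delta_1+\delta_2$ were fixed before this stage.

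We claim that $\delta_3$ is $t$ times a fixed positive multiple of $v(e_3)$. This is clear if $m\ge5$. If $m=4$, then $\delta_3=\delta_2'$. The vertex $x_1'$ is not a top, since otherwise $x_0$ would have height at least three in two polygons. So $x_1'$ is the gate of $o$ in the polygon through $e_2'$ and $f_1'$, which has level $N$. The edge $f_2'$ has position two in that polygon, and it is not controlled, by Lemma \ref{height}(b). Hence $v(f_2')=v(f_1')+t\,v(e_2')$ by \eqref{free}. Here $v(f_1')$, $v(e_2')$ and $u_0+\delta_1'$ were fixed before this stage, and the claim follows.

Thus, as $t\to\infty$, the ray of $v(f_3)$ tends to that of $v(e_3)$. By symmetry, the ray of the edge of $Y$ controlled by $\widetilde Z$ tends to that of $v(f_2)$. This proves (3) for large $t$, and completes the induction.

All polygons are now flat. By Lemma \ref{basic}(b), the ray of $v(x,e)$ depends only on the root of $e$ which is positive at $x$. Choose $\phi(\alpha)$ on the ray of $\alpha$, with $\phi(-\alpha)=-\phi(\alpha)$. By \eqref{T}, each $\phi(\Sim a)$ is a basis. By flatness and Lemma \ref{gen}(a), $\phi(\Pos a)\subseteq\cone(\phi(\Sim a))$. The negative roots then map into the opposite cone. Any two distinct roots have different signs at some object, so $\phi$ is injective. Hence $\phi$ is a realization.
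\end{proof}

\section{Main Result and the Proof}

We can now say what becomes of the Dyer--Wang theorem without finiteness and completeness.

\begin{theorem}\label{main}
Let $R$ denote a connected, simply connected, real, principal and rootoidal signed groupoid set of finite rank $n$.

\textup{(a)} If $n\le3$, then $R$ has a compatible oriented matroid of rank at most three. If $R$ is also $2$-complete, this is an oriented matroid root system.

\textup{(b)} For every $n\ge4$, there is an infinite, $2$-complete $R$ of rank $n$ with no compatible oriented matroid. It can be taken to be the universal cover of a principal rootoid with one object. There is also a finite $R$ of rank $n$ with no compatible oriented matroid. These examples have no oriented matroid root system, even after imaginary roots are adjoined as in Lemma \ref{compare}\textup{(a)}.

\textup{(c)} Suppose that $R$ is $2$-complete and that $m(Z)\ge4$ for all polygons $Z$. Then the following are equivalent:
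\begin{enumerate}
\item $R$ has trivial holonomy;
\item $R$ has a realization in $\mathbb R^n$;
\item $R$ has an oriented matroid root system;
\item $R$ has a compatible oriented matroid.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Combine Proposition \ref{three} and Lemma \ref{compare}(b).

(b) For $n=4$, use Examples \ref{group} and \ref{finite} with Proposition \ref{obstruct}. To raise the rank by one, replace $\Gamma$ by its Cartesian product with an edge, adding one wall. The polygons of the product are the copies of the old polygons and the products of old edges with the new edge. So (P), $2$-completeness and the hypothesis of Proposition \ref{obstruct} are all preserved.

In the infinite case, the product of the group of Example \ref{group} with $(\mathbb Z/2)^{n-4}$ acts on the roots, and acts simply transitively on the objects. Regarded as a groupoid with one object, with the positive system of the identity vertex, it is a principal rootoid with universal cover $R$. The last assertion follows from Lemma \ref{compare}(a).

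(c) Proposition \ref{large} shows that (1) implies (2), and (2) clearly implies (3). Lemma \ref{compare}(a) shows that (3) implies (4), and Proposition \ref{obstruct} that (4) implies (1).
\end{proof}

A \emph{fiber} of an oriented matroid is the set of its covectors which agree with a given covector outside a given set of elements. Every fiber is a COM, and it was conjectured in \cite[Conjecture 1]{BCK} that every COM arises in this way.

\begin{corollary}
There is a COM with $15$ elements and $42$ topes, all of whose maximal cells are hexagons, whose tope graph is not a convex subgraph of the tope graph of any oriented matroid. In particular, it is not a fiber of an oriented matroid.
\end{corollary}
\begin{proof}
Let $\Gamma$ be the graph of Example \ref{finite}, and let $A$ be an antipodal subgraph. The edges of $A$ at a vertex are descents with respect to its antipode. By Lemma \ref{height}(a) there are at most two, and if there are two then $A$ contains their polygon. So $A$ is a vertex, an edge or a hexagon, and it is gated. By \cite[Theorem 1.1]{KM}, $\Gamma$ is the tope graph of a COM.

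Suppose that $\Gamma$ is a convex subgraph of the tope graph of an oriented matroid $M$, which we may assume simple. The graph metric determines which edges have the same wall, so $\Phi$ is identified with a set of elements of $M$. Each $\Pos a$ is a hemispace of the restriction of $M$ to $\Phi$. Each hexagon is a convex cycle, so the restriction is compatible by Lemma \ref{cycle}. This contradicts Proposition \ref{obstruct}.

Finally, given a fiber, contract the elements which are prescribed to be zero. The topes of the fiber are then the topes with prescribed signs on a set of elements, and these form a convex subgraph.
\end{proof}

\section{Final comments and open questions}

\subsection{}
As in \cite{DW}, we have worked with simply connected groupoids. The negative results therefore do not rely on any invariance of the oriented matroid. On the other hand, for a groupoid which is not simply connected, the positive results apply to its universal cover, and we do not claim invariance under deck transformations. Preprincipal signed groupoid sets reduce to principal ones by real compression \cite[Lemma 2.26]{DW}.

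\subsection{}
By Proposition \ref{obstruct}, trivial holonomy is necessary for every $2$-complete principal rootoid. We have the converse when the rootoid is finite (by \cite{DW}), has rank at most three, or has no squares or hexagons. The following questions remain.
\begin{enumerate}
\item Does every $2$-complete principal rootoid with trivial holonomy have an oriented matroid root system? Step 2 in the proof of Proposition \ref{large} fails for hexagons, since the two middle increments $\delta_2$ and $\delta_2'$ are both prescribed and need not agree.
\item When can the oriented matroids of Theorem \ref{main}(a) and (c) be chosen invariant under a given group of automorphisms?
\item Is every COM whose cells are cubes a fiber of an oriented matroid? Transport across a square does not change the wall of an edge, so the obstruction used here cannot occur in that case.
\end{enumerate}

\end{document}
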